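\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A shorter path to uniqueness]{A shorter path to uniqueness of critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46N10; 49K27; 26A51}
\keywords{Uniqueness of critical points; Convexity along paths; Non-convex functionals.}

\begin{abstract}
We give a simpler proof of the criterion of Bonheure, F\"oldes, Moreira dos Santos, Salda\~na, and Tavares for the uniqueness of critical points of a functional that is convex along suitable paths. All conclusions follow from one two-sided bound on a monotone difference quotient. The same argument covers constrained critical points and, in any metric space, paths along which the functional is only star-shaped.
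\end{abstract}

\maketitle

\section{Introduction}

Variational methods produce critical points of a functional, but they seldom tell us that there is only one. Strict convexity settles this question, yet it fails for many natural energies. A basic example, on a bounded domain $\Omega$, is
\[
I(u)=\frac12\int_\Omega|\nabla u|^2\,dx-\frac1q\int_\Omega|u|^q\,dx,
\qquad u\in H^1_0(\Omega),\quad 1<q<2 .
\]
This functional is not convex, but it becomes convex along the curves $t\mapsto\sqrt{(1-t)u^2+tv^2}$ that join positive functions; see \cite{BBL,DS}.

\smallbreak
Bonheure, F\"oldes, Moreira dos Santos, Salda\~na, and Tavares \cite{BFMST} turned this kind of convexity into an abstract uniqueness criterion, and applied it to quasilinear equations, nonlocal equations, and systems. The purpose of this note is to simplify the proof of their main result, \cite[Theorem 1.1]{BFMST}, which we state in its full generality.

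\begin{theorem}\label{th:main}
Let $I$ be a real-valued Fr\'echet differentiable functional on a normed space $(X,\|\cdot\|)$, and let $A$ be any set of critical points of $I$. Assume that every ordered pair $(u,v)\in A\times A$ admits a map $\gamma:[0,1]\to X$ with the following properties:
\begin{enumerate}[a)]
\item $\gamma(0)=u$ and $\gamma(1)=v$;
\item there are $C,\delta>0$ such that $\|\gamma(t)-u\|\le Ct$ for $0\le t\le\delta$;
\item $I\circ\gamma$ is convex on $[0,1]$.
\end{enumerate}
Then
\begin{enumerate}[i)]
\item $I$ takes the same value at all points of $A$;
\item $I\circ\gamma$ is constant for every such $\gamma$;
\item if $I\circ\gamma$ can be taken strictly convex whenever $u\ne v$, then $A$ is empty or a singleton.
\end{enumerate}
\end{theorem}

The version with constraints, \cite[Corollary 1.2]{BFMST}, reads as follows.

\begin{corollary}\label{cor:main}
Let $I:X\to\mathbb R$ and $R:X\to Y$ be Fr\'echet differentiable, where $X$ and $Y$ are Banach spaces and $0$ is a regular value of $R$. Let $A$ be a set of critical points of the restriction of $I$ to $S:=R^{-1}(0)$. If every ordered pair of points of $A$ admits a map $\gamma:[0,1]\to S$ satisfying a)--c), then i)--iii) hold.
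\end{corollary}

The proof in \cite{BFMST} is elementary and has two separate stages. First, i) is obtained by contradiction from a limit of quotients with denominator $\|\gamma(t)-u\|$, which has to be shown not to vanish. For ii), a second limit shows that $I\circ\gamma$ has zero derivative at $0$. The slopes of $I\circ\gamma$ on $[0,h]$ and $[h,h+t]$ are then compared, and a third limit, $h\to0^+$, relies on the interior continuity of convex functions.

\smallbreak
We replace both stages by a single observation: the slope of the chord of $I\circ\gamma$ over $[0,t]$ is a nondecreasing function of $t$ that starts at $0$ and ends at $I(v)-I(u)$. This gives i), and once i) is known the same bound gives ii). The proof is direct, takes one limit, and uses convexity once, through its definition. It needs neither a case distinction nor the continuity of convex functions. We are not aware of a shorter complete proof in the literature.

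\smallbreak
The ingredients are classical, and the gain lies in how they are arranged. Monotonicity of chord slopes is the textbook reason why a critical point of a convex function is a minimum; see \cite[Section 23]{Rock}. Versions of that principle along curves belong to the theory of arcwise connected functions \cite{AZ} and to the study of slopes in metric spaces \cite[Section 2.4]{AGS}. The use of both orders of the pair $(u,v)$ is already implicit in the proof of i) in \cite{BFMST}.

\smallbreak
Two other brief arguments are known, but each needs more than Theorem \ref{th:main} assumes. The one of Belloni and Kawohl \cite{BK} requires $u$ and $v$ to be global minimizers. The other, described in the introductions of \cite{BFMST} and \cite{RQ}, notes that a strictly convex function cannot have zero derivative at both ends of an interval. It requires $\gamma$ to be Lipschitz at $t=1$ as well.

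\smallbreak
In Section \ref{sec:proof} we prove Theorem \ref{th:main} and Corollary \ref{cor:main}. We then record what the argument gives under weaker hypotheses, and we show that both orders of the pair $(u,v)$ are needed.

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u,v\in A$, let $\gamma$ satisfy a)--c), and set
\begin{equation}\label{eq:m}
m(t):=\frac{I(\gamma(t))-I(u)}{t},\qquad 0<t\le1 .
\end{equation}
By c), $m$ is nondecreasing: for $s<t$, the inequality $m(s)\le m(t)$ is a rearrangement of $I(\gamma(s))\le(1-\frac st)I(u)+\frac st I(\gamma(t))$. Since $I'(u)=0$, we have $I(w)-I(u)=o(\|w-u\|)$ as $w\to u$, so b) gives $m(t)\to0$ as $t\to0^+$. Therefore
\begin{equation}\label{eq:key}
0\le m(t)\le m(1)=I(v)-I(u)\qquad\text{for all }t\in(0,1].
\end{equation}
Thus $I(u)\le I(v)$ for all $u,v\in A$, which is i). The right-hand side of \eqref{eq:key} is then zero, so $m\equiv0$, which is ii). A constant function is not strictly convex, and iii) follows.
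\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As in \cite{BFMST}, we use that a critical point $u$ of $I|_S$ satisfies $I'(u)=\lambda\circ R'(u)$ for some $\lambda\in Y^*$. The functional $I-\lambda\circ R$ has zero derivative at $u$ and equals $I$ on $S$. Hence $I(w)-I(u)=o(\|w-u\|)$ as $w\to u$ in $S$. Since $\gamma$ takes values in $S$, the proof above applies without change.
\end{proof}

The argument uses only a lower bound for $I$ near $u$, and it involves only the chords issuing from $t=0$. It therefore gives the following statement, in which there is no linear structure and no derivative. Parts i) and iii) contain the variant of Theorem \ref{th:main} stated in \cite[Section 2]{BFMST}. The hypothesis in ii) says that $I\circ\gamma-I(u)$ is star-shaped in the sense of \cite{BO}, which is weaker than convexity.

\begin{theorem}\label{th:metric}
Let $(X,d)$ be a metric space, $I:X\to\mathbb R$, and $A\subset X$. Suppose that for each $u\in A$ and $\varepsilon>0$,
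\begin{equation}\label{eq:slope}
I(w)\ge I(u)-\varepsilon\,d(w,u)\qquad\text{for all $w$ in a neighborhood of $u$.}
\end{equation}
Suppose also that every ordered pair $(u,v)$ of distinct points of $A$ admits a map $\gamma:[0,1]\to X$ such that a) holds, $d(\gamma(t),u)=O(t)$ as $t\to0^+$, and the function $m$ in \eqref{eq:m} satisfies $m\le m(1)$ on $(0,1)$. Then
\begin{enumerate}[i)]
\item $I$ takes the same value at all points of $A$;
\item $I\circ\gamma$ is constant for every such $\gamma$ for which $m$ is nondecreasing;
\item if $A$ contains a local minimum $u_0$ of $I$, and the maps $\gamma$ starting at $u_0$ can be chosen with $m<m(1)$ on $(0,1)$, then $A=\{u_0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:slope} and $d(\gamma(t),u)=O(t)$,
\[
0\le\liminf_{t\to0^+}m(t)\le m(1)=I(v)-I(u).
\]
As before, this gives i), and hence $m(1)=0$. If $m$ is nondecreasing, then $0\le m\le m(1)=0$, which is ii). Under the hypotheses of iii), a point $v\in A\setminus\{u_0\}$ would give $m<0$ on $(0,1)$. Then $I(\gamma(t))<I(u_0)$ while $\gamma(t)\to u_0$ as $t\to0^+$, which is impossible at a local minimum.
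\end{proof}

Finally, no proof of Theorem \ref{th:main} can work with only one of the pairs $(u,v)$ and $(v,u)$. Consider
\[
X=\mathbb R,\qquad I(x)=3x^2-2x^3,
\]
whose critical points are $0$ and $1$. Since $I$ is an increasing bijection of $[0,1]$, we can define $\gamma(t)\in[0,1]$ by $I(\gamma(t))=t^2$. From $I(x)\ge x^2$ on $[0,1]$ we obtain $0\le\gamma(t)\le t$. Thus a)--c) hold for the pair $(0,1)$, even with strict convexity, and yet $I(0)\ne I(1)$.

\end{document}
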